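# A short proof of the formula counting maximal Lagrangian subbundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheong, Choe and Hitching gave a closed formula for intersection numbers on the Lagrangian Quot schemes of a symplectic bundle on a curve. From it they deduced the number of maximal Lagrangian subbundles of a general bundle. We prove their formula in every rank, genus and degree by one torus localization and one lemma about polynomials. The proof uses no Gromov–Witten theory, quantum cohomology or degeneracy locus formulas, and it does not need the irreducibility of Lagrangian Quot schemes.

## 1. Statement and background

Let $C$ be a smooth complex projective curve of genus $g\ge0$, and let $L$ be a line bundle of degree $\ell$. Let $W$ be a bundle of rank $2n$ with a symplectic form $\omega:W\otimes W\to L$. The Lagrangian Quot scheme $LQ_e(W)$ parametrizes isotropic subsheaves $E\subset W$ of rank $n$ and degree $e$. Its expected dimension is
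$$D(e)=-(n+1)e-\tbinom{n+1}{2}(g-1-\ell).$$
Let $\mathcal E$ be the universal subsheaf and fix $p\in C$. A polynomial $P(\alpha_1,\dots,\alpha_n)$, with $\deg\alpha_i=i$, defines a cohomology class by $\alpha_i=c_i(\mathcal E^\vee|_p)$. We denote this class by $P$ too.

For a tuple $x=(x_0,\dots,x_n)$, let $\alpha_i(x)$ be the elementary symmetric functions, which are zero unless $0\le i\le n+1$. Put $P(x)=P(\alpha_1(x),\dots,\alpha_n(x))$. The Schur polynomial of the staircase $\rho_n=(n,\dots,1)$ is
$$S(x)=\prod_{i<j}(x_i+x_j)=\det\big(\alpha_{2k-j}(x)\big)_{1\le k,j\le n},$$
by the bialternant and dual Jacobi–Trudi formulas [Mac, I.3]. The Pragacz–Ratajski polynomial $\widetilde Q(x)=\widetilde Q_{\rho_n}(x)$ is the Pfaffian of the skew matrix with entries
$$\widetilde Q_{a,b}=\alpha_a\alpha_b+2\sum_{k\ge1}(-1)^k\alpha_{a+k}\alpha_{b-k}\qquad(a>b).$$
Its rows and columns are indexed by $n,\dots,1$ if $n$ is even, and by $n,\dots,1,0$ if $n$ is odd.

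Let $\mathcal I$ be the set of the $2^n$ unordered tuples $x$ with $\prod x_i=1$ whose squares are the $n+1$ roots of $y^{n+1}=(-1)^n$. These are the tuples $\zeta^J$, $J\in\mathcal I^e_{n+1}$, of [CCH].

Since $LQ_e(W)$ may have excess dimension, [CCH] define their intersection number $\widetilde N_e(P;W)$ indirectly. Enlarge $W$ to a general Hecke transform $\widetilde W$ at $\nu\gg0$ points $p_j$. On $LQ_e(\widetilde W)$, impose the Schubert conditions that each $E|_{p_j}$ map into a general Lagrangian subspace of $\widetilde W|_{p_j}$. Then integrate $P$ over the resulting locus. (In [CCH] these conditions are also written as Chern polynomials. They must be read geometrically, as here, for $\widetilde N$ to be well defined; see the remark in §5.)

**Theorem.** *Write $\ell=2m-\kappa$ with $\kappa\in\{0,1\}$, and let $P$ be homogeneous of degree $D(e)$.*

**(a)** *For every $W$,*
$$\int_{[LQ_e(W)]^{\rm vir}}P\;=\;2^{\,n(g-1)+e-mn}\sum_{x\in\mathcal I}S(x)^{g-1}\,\widetilde Q(x)^{\kappa}\,P(x).\tag{1}$$
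*The class $[LQ_e(W)]^{\rm vir}$ is defined in §2. It is the ordinary fundamental class whenever $LQ_e(W)$ has dimension $D(e)$.*

**(b)** *For every $W$, the number $\widetilde N_e(P;W)$ is well defined and equals (1).*

**(c)** *Suppose that $g\ge2$ and that $n(\ell-g+1)$ is even. Then the number of maximal Lagrangian subbundles of a general stable $W$ is*
$$2^{\,n(g-1-\kappa)/2}\sum_{x\in\mathcal I}S(x)^{g-1}\widetilde Q(x)^\kappa .$$

### Previous work

Parts (b) and (c) are Theorem 6.1 and Corollary 6.2 of [CCH]. They are the symplectic analogue of Holla's count of maximal subbundles [Ho]. To my knowledge, the proof in [CCH] is the only earlier one for general $n$. It starts from the irreducibility theorem of [CCH2]. It then analyses degeneracy loci along the boundary of the Quot scheme, in order to reduce to genus $g$ Gromov–Witten invariants of the Lagrangian Grassmannian. These are evaluated using the quantum cohomology ring [KT], a trace formula [CMP], and the eigenvalues of quantum multiplication [Ch].

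For ordinary Quot schemes, Marian and Oprea [MO] proved the Vafa–Intriligator formula by localization, and [CCH] suggest trying this in the Lagrangian case. Sinha [Si] constructed virtual classes on isotropic Quot schemes and obtained closed formulas by localization for subsheaves of rank two. Marian and Sinha [MS] gave a short proof in that rank. In our setting it covers $n=2$, $W$ trivial and $-e>2g-2$.

### What is new

The new contribution is a direct proof for all $n$. In §2 we write $LQ_e(W)$ as the zero scheme of an explicit section of a vector bundle, so no obstruction theory is needed. In §3 we localize as in [MO] and sum all the contributions by a change of coordinates. The main new step is Lemma 3. It passes from $n$ Chern roots to $n+1$ variables, and identifies the two resulting factors with $S$ and $\widetilde Q$. Parts (b) and (c) then follow from generic smoothness.

Some of the ideas have other sources. The equations $Y_a=q$ below are the Coulomb branch equations studied by Gu, Sharpe and Zou [GSZ]. Sums of the shape (6) are predicted by the Bethe/gauge correspondence [NS]. The substitution $q=2\alpha_{n+1}$ comes from [KT]. No result of these papers is used.

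### Standard tools

Let $s$ be a section of a vector bundle $V$ on a smooth quasi-projective scheme $A$ of pure dimension, with proper zero scheme $X$. Put $\mathbb T=(T_A-V)|_X$ in $K$-theory, and let $D$ be its rank. Write $[X]^{\rm vir}\in \mathrm{CH}_D(X)$ for the localized top Chern class of $s$.

**(F)** Every component of $X$ has dimension at least $D$, and $[X]^{\rm vir}=[X]$ if $\dim X=D$. The class depends only on $X$ and $\mathbb T$, since it is the $D$-dimensional part of $c(\mathbb T)^{-1}$ capped with Fulton's canonical class of $X$. Integrals of Chern classes against it are constant in families over $\mathbb A^1$ in which $A$ is smooth and $X$ is proper over the base. See [Fu, §14.1, Example 4.2.6, §§10.1–10.2].

**(L)** Suppose a torus $T$ acts on $A$ and $V$ and preserves $s$. Suppose each component $Z$ of the fixed scheme $X^T$ is smooth, of dimension equal to the rank of the weight zero part of $\mathbb T|_Z$. Then, for every equivariant class $P$,
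$$\int_{[X]^{\rm vir}}P=\sum_Z\int_Z\frac{P}{\operatorname{eu}(\mathbb T^{\rm mov})}.$$
Here $\mathbb T^{\rm mov}$ is the part of nonzero weight and $\operatorname{eu}$ is the equivariant Euler class. This is the elementary case of [GP], and follows from ordinary localization on $A$.

We also use the classical cohomology of symmetric products of $C$ and Schur's Pfaffian identity. Both are stated where they are needed.

## 2. Equations for the Lagrangian Quot scheme

Let $\pi$ denote projection along $C$.

**Lemma 1.** *The scheme $X=LQ_e(W)$ is the zero scheme of a section of a vector bundle on a smooth scheme, with*
$$\mathbb T=R\pi_*\big(\mathcal E^\vee\otimes W-\wedge^2\mathcal E^\vee\otimes L-\mathcal E^\vee\otimes\mathcal E\big).\tag{2}$$
*The construction works in families and is equivariant for automorphisms of $(W,\omega)$.*

*Proof.* For a rank $n$ bundle $E$, put $F=E^\vee\otimes W$ and $G=\wedge^2E^\vee\otimes L$. Let $\langle\,,\rangle:F\times F\to G$ be the symmetric bilinear map with $\langle\phi,\phi\rangle=\phi^*\omega$. The map $\langle\phi,\cdot\rangle:F\to G$ is onto at every point of $C$ where $\phi$ has rank $n$.

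Choose a line bundle $M$ of large degree, with sections $\sigma,\tau$ having no common zero. We omit the tensor sign before powers of $M$. Consider the Quot scheme of subsheaves $(\phi_1,\phi_2):E\to (WM)^{\oplus2}$ of rank $n$ and degree $e$. Let $A$ be the open subset where $H^1(FM)=H^1(GM^2)=0$. The obstruction space of this Quot scheme is a quotient of $H^1(FM)^{\oplus 2}$. So $A$ is smooth, with
$$T_A=2\,\pi_*(FM)-R\pi_*(\mathcal E^\vee\otimes\mathcal E).$$
On $A$ we have the vector bundles
$$V_1=\pi_*(FM^2)\oplus\pi_*(GM^2)^{\oplus2},\qquad V_2=\pi_*(GM^4).$$
Define a section $s$ of $V_1$ and a map $\beta:V_1\to V_2$ by
$$s=\big(\tau\phi_1-\sigma\phi_2,\ \langle\phi_1,\phi_1\rangle,\ \langle\phi_2,\phi_2\rangle\big),$$
$$\beta(\psi,\gamma_1,\gamma_2)=\tau^2\gamma_1-\sigma^2\gamma_2-\langle\tau\phi_1+\sigma\phi_2,\psi\rangle .$$
Then $\beta(s)=0$, by the formula for a difference of squares. Over any base, $s=0$ says exactly that $(\phi_1,\phi_2)=(\sigma\phi,\tau\phi)$ for an isotropic $\phi:E\to W$. The sheaves parametrized by $X$ form a bounded family, so they satisfy the two vanishing conditions when $\deg M\gg0$. Thus the zero scheme of $s$ is $X$.

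We claim that $\beta$ is onto at each point $\phi$ of $X$. Use Čech cohomology for the cover $\{\sigma\ne0\}$, $\{\tau\ne0\}$. By the Koszul sequence of $(\sigma,\tau)$, the map $\psi\mapsto[\psi/\sigma\tau]$ sends $H^0(FM^2)$ onto $H^1(F)$. By that of $(\sigma^2,\tau^2)$, the map $\gamma\mapsto[\gamma/\sigma^2\tau^2]$ identifies $H^0(GM^4)/\{\tau^2\gamma_1-\sigma^2\gamma_2\}$ with $H^1(G)$. Under these maps $\beta$ induces
$$-2\langle\phi,\cdot\rangle:H^1(F)\to H^1(G).$$
This is onto, because the map of sheaves has torsion cokernel.

Shrink $A$ to the open set where $\beta$ is onto, and put $V=\ker\beta$. Then $s$ is a section of $V$, and the same two Koszul sequences give (2). ∎

By Riemann–Roch, (2) has rank $D(e)$. This defines the class $[LQ_e(W)]^{\rm vir}$. The next lemma is well known.

**Lemma 2.** *Any two $L$-valued symplectic bundles $W,W'$ of rank $2n$ are members of one family over $\mathbb A^1$.*

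*Proof.* Identify their generic fibres as symplectic spaces over $K=\mathbb C(C)$. Then $W=W'$ away from finitely many points. At each such point both stalks have symplectic bases, so some $\gamma\in\mathrm{Sp}_{2n}(K)$ carries the first stalk to the second. Write $\gamma=\prod(1+N_i)$ as a product of symplectic transvections, and put $\gamma(\lambda)=\prod(1+\lambda N_i)$. This is a family of symplectic automorphisms of $W$ on a fixed punctured neighbourhood of the point. Replacing $W$ by $\gamma(\lambda)W$ near each of the points gives a family with fibres $W$ at $\lambda=0$ and $W'$ at $\lambda=1$. ∎

Tensoring $W$ by a line bundle of degree $-m$ replaces $(e,\ell)$ by $(e-mn,-\kappa)$ and changes neither side of (1). By (F) and Lemma 2, it therefore suffices to prove (1) for
$$\ell=-\kappa,\qquad W=(\mathcal O\oplus L)^{\oplus n}.$$
We assume this in §§3–4.

## 3. Localization

Let $T=(\mathbb C^*)^n$ act with weight $t_i$ on the $i$-th copy $\mathcal O_i$ of $\mathcal O$, and with weight $-t_i$ on the $i$-th copy $L_i$ of $L$. Fix a homogeneous $P$. For every $e$, let $I_e(t)$ be the equivariant integral of $P$ over $[LQ_e(W)]^{\rm vir}$.

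The polynomial $I_e(t)$ is homogeneous of degree $\deg P-D(e)$. It vanishes when this degree is negative. It also vanishes for $e>0$, when the scheme is empty. Hence
$$I(t,q)=\sum_e q^{-e}I_e(t)$$
is a polynomial. At $t=0$ only the term with $D(e)=\deg P$ survives, and its coefficient is the integral we want.

**Fixed loci.** A $T$-invariant subsheaf, or family of subsheaves, is the direct sum of its weight pieces. It is Lagrangian exactly when $E=\bigoplus_{a=1}^nE_a$, with $E_a$ a rank one subsheaf of either $L_a$ or $\mathcal O_a$. Put $\epsilon_a=1$ in the first case and $\epsilon_a=-1$ in the second. Let $k_a=-\deg E_a\ge0$, so that $\sum k_a=-e$. The fixed components are therefore products of symmetric powers
$$Z=C^{(d_1)}\times\dots\times C^{(d_n)},$$
where $d_a=k_a+\ell$ if $\epsilon_a=1$, and $d_a=k_a$ if $\epsilon_a=-1$.

Let $\mathcal D_a$ be the universal divisors. The weight zero part of (2) is $\sum_aR\pi_*(\mathcal O(\mathcal D_a)-\mathcal O)$. Its rank is $\dim Z$, so (L) applies.

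**Symmetric products.** We recall two facts from [ACGH, I.5 and VIII.2]. Let $\delta_1,\dots,\delta_{2g}$ be a symplectic basis of $H^1(C)$. First,
$$c_1(\mathcal E_a^\vee)=z_a+\sum_{j=1}^{2g}\xi_{a,j}\,\delta_j+k_a[p],\qquad z_a=\epsilon_at_a+y_a .$$
Here $y_a$ is the class of the divisor $p+C^{(d_a-1)}$, and the $\xi_{a,j}$ come from a basis of $H^1$ of the $a$-th copy of the Jacobian. If we put
$$\theta_{ab}=\sum_{j=1}^g\xi_{a,j}\,\xi_{b,j+g},$$
then $\theta_{aa}$ is the theta class of that copy.

Second, by Poincaré's formula, the Abel–Jacobi map of $C^{(d)}$ pushes $y^j$ forward to $\theta^{g-d+j}/(g-d+j)!$. This is read as zero if $g-d+j<0$. So a power series $\Phi(y)$ pushes forward to
$$\operatorname{Res}_{y=0}\ \Phi(y)\,y^{-(d+1-g)}\exp(\theta/y)\,dy.\tag{3}$$
This also holds for $d<0$, when $C^{(d)}$ is empty and the residue is zero.

**The contribution of $Z$.** Apart from the $n$ trivial summands $\mathcal E_a^\vee\otimes\mathcal E_a$, the argument of $R\pi_*$ in (2) is the signed sum of the following line bundles $N$.

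| $N$ | sign | $w=c_1(N\vert_p)$ | degree on $C$ |
|---|---|---|---|
| $\mathcal E_a^\vee\otimes\mathcal O_i$ | $+$ | $z_a+t_i$ | $k_a$ |
| $\mathcal E_a^\vee\otimes L_i$ | $+$ | $z_a-t_i$ | $k_a+\ell$ |
| $\mathcal E_a^\vee\otimes\mathcal E_b^\vee\otimes L$, $a<b$ | $-$ | $z_a+z_b$ | $k_a+k_b+\ell$ |
| $\mathcal E_a^\vee\otimes\mathcal E_b$, $a\ne b$ | $-$ | $z_a-z_b$ | $k_a-k_b$ |

For each $N$, put $\chi=\deg N+1-g$ and $\theta_w=\sum_{a,b}\frac{\partial w}{\partial z_a}\frac{\partial w}{\partial z_b}\theta_{ab}$. Grothendieck–Riemann–Roch gives $\operatorname{ch}R\pi_*N=\exp(w)(\chi-\theta_w)$. So if $N$ has nonzero weight,
$$\operatorname{eu}(R\pi_*N)^{-1}=w^{-\chi}\exp(\theta_w/w).\tag{4}$$

The entries of weight zero are $N=\mathcal O(\mathcal D_a)$, with $w=y_a$. For these, the push-forward (3) supplies exactly the same factor (4). Thus the contribution of $Z$ is obtained as follows. Multiply $P$ by the factors (4) for *all* entries of the table, inverting those with sign $-$. Then integrate over $\mathrm{Jac}^n$ and take the residue at $y=0$.

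To write the result, treat the $t_i$ as complex numbers with all $2n$ values $\pm t_i$ distinct. Set
$$R(u)=\prod_i(u^2-t_i^2),\qquad \Sigma=\prod_{a<b}(z_a+z_b),\qquad \Delta=\prod_{a<b}(z_a-z_b),$$
$$Y_a=\frac{(-1)^{n-1}R(z_a)}{\prod_{b\ne a}(z_a+z_b)},\qquad \Gamma_{ab}=\frac{\partial\log Y_a}{\partial z_b},$$
$$U=\frac{\prod_{a,i}(z_a-t_i)}{\Sigma},\qquad J=(-1)^{\binom n2}\,\frac{\det\Gamma\,\prod_aR(z_a)}{\Sigma\,\Delta^2}.$$

We have $\prod_{a\ne b}(z_a-z_b)^{k_a-k_b}=(-1)^{(n-1)\sum k_a}$. Hence the powers of the $w$'s multiply to
$$(J/\det\Gamma)^{g-1}\,U^{\kappa}\prod_aY_a^{-k_a}.$$
The exponentials from the last row of the table cancel in pairs. The others multiply to
$$\exp\Big(\sum_{a,b}\Gamma_{ab}\theta_{ab}\Big)=\prod_{j=1}^g\exp\Big(\sum_{a,b}\Gamma_{ab}\,\xi_{a,j}\,\xi_{b,j+g}\Big).$$
The top-degree term of the $j$-th factor is $\det\Gamma\cdot\prod_a\xi_{a,j}\xi_{a,j+g}$. So the integral over $\mathrm{Jac}^n$ is $(\det\Gamma)^g$. Since $\det\Gamma\,dz_1\cdots dz_n=\bigwedge_a dY_a/Y_a$, the contribution of $Z$ is
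$$\operatorname{Res}_{z=\epsilon t}\ P\,J^{g-1}U^\kappa\ \frac{dY_1}{Y_1^{k_1+1}}\cdots\frac{dY_n}{Y_n^{k_n+1}}.\tag{5}$$
Here $\epsilon t=(\epsilon_at_a)_a$, and $P$ is evaluated at the elementary symmetric functions of $z$.

**Summation.** Near $z=\epsilon t$, each $Y_a$ is $y_a$ times a unit. So the $Y_a$ are local coordinates, $J$ is a unit, and $PJ^{g-1}U^\kappa$ is holomorphic. Therefore (5) is the Taylor coefficient of $Y_1^{k_1}\cdots Y_n^{k_n}$ in this function. Multiply by $q^{\sum k_a}$ and sum over all $k$ and $\epsilon$. For small $q$, locally uniformly in $t$, we get
$$I(t,q)=\sum_{\epsilon\in\{\pm1\}^n}\big(PJ^{g-1}U^\kappa\big)(z^\epsilon),\tag{6}$$
where $z^\epsilon$ is the solution of $Y_1=\dots=Y_n=q$ near $\epsilon t$.

## 4. From $n$ variables to $n+1$

Put $q=2h$ and
$$f(u)=\prod_{a=1}^n(u+z_a),\qquad r(u)=\prod_{i=1}^n(u+t_i).$$
Define an unordered tuple $x=(x_0,\dots,x_n)$ by
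$$\prod_{i=0}^n(u+x_i)=uf(u)+h.$$
Thus $\alpha_j(x)=\alpha_j(z)$ for $j\le n$, and $\alpha_{n+1}(x)=h$.

**Lemma 3.** *There is a polynomial $\Pi(x,t)$, symmetric in $x$ and satisfying $\Pi(x,0)=\widetilde Q(x)$, with the following property. If the $z_a^2$ are distinct and nonzero and $Y_1=\dots=Y_n=2h\ne0$, then*

1. $\prod_{i=0}^n(x_i^2-u^2)=h^2-u^2r(u)r(-u)$;
2. $J=2^nS(x)$;
3. $U=\Pi(x,t)$.

*Proof of 1.* Consider
$$\Psi(u)=r(u)r(-u)-f(u)f(-u)+h\,\frac{f(u)-f(-u)}{u}.$$
This is a polynomial of degree less than $n$ in $u^2$. Direct substitution gives
$$u^2\Psi(u)=\prod_i(x_i^2-u^2)-h^2+u^2r(u)r(-u),\tag{7}$$
$$\Psi(z_a)=(2h-Y_a)\prod_{b\ne a}(z_a+z_b).\tag{8}$$
By (8), $\Psi$ vanishes at $n$ distinct values of $u^2$. So $\Psi=0$, and (7) gives the claim.

*Proof of 2.* Formulas (7) and (8) are identities in $z$. Differentiate (8) with respect to $z_b$, keeping $t$ and $h$ fixed. At our point $\Psi$ is the zero polynomial, so only the variation of its coefficients contributes:
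$$(-1)^nR(z_a)\,\Gamma_{ab}=\sum_{j=1}^n\frac{\partial\Psi}{\partial\alpha_j}(z_a)\,\frac{\partial\alpha_j}{\partial z_b}.$$
The product in (7) equals $\big(\sum_i\alpha_iu^{n+1-i}\big)\big(\sum_i\alpha_i(-u)^{n+1-i}\big)$. Hence
$$\frac{\partial\Psi}{\partial\alpha_j}(u)=2(-1)^{n+1-j}\sum_{k=1}^n\alpha_{2k-j}(x)\,u^{2n-2k}.$$
Now take determinants. We have $\det(z_a^{2n-2k})=\Sigma\Delta$, $\det(\alpha_{2k-j})=S(x)$ and $\det(\partial\alpha_j/\partial z_b)=\Delta$. Therefore
$$(-1)^n\det\Gamma\,\prod_aR(z_a)=(-1)^{\binom{n+1}2}\,2^nS(x)\,\Sigma\Delta^2.$$
This says that $J=2^nS(x)$.

*Proof of 3.* Put
$$B(u,v)=\frac{(v-u)\big(f(u)f(v)-r(u)r(v)\big)+2h\big(f(u)-f(v)\big)}{u+v},$$
and expand it in powers of $u/v$. For $0\le i<j\le n$, let $B_{ij}$ be the coefficient of $u^iv^j$. It is a polynomial in $t$ and the $\alpha_k(x)$. Extend $(B_{ij})$ to a skew matrix of size $n+1$. If $n$ is even, border this matrix skew-symmetrically, with last column the coefficients of $1,u,\dots,u^n$ in $r(u)$. Define $\Pi$ to be the Pfaffian of the resulting matrix.

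First set $t=0$, so that $r(u)=u^n$. Since $\frac{v-u}{v+u}=1+2\sum_{k\ge1}(-u/v)^k$, we get
$$B_{ij}=\alpha_{n-i}\alpha_{n-j}+2\sum_{k=1}^{i}(-1)^k\alpha_{n-i+k}\,\alpha_{n-j-k}+2(-1)^{i+1}h\,\alpha_{n-j-i-1}.$$
As $h=\alpha_{n+1}$, this is $\widetilde Q_{n-i,n-j}$. For even $n$ the border is $(0,\dots,0,1)$, and its effect on the Pfaffian is to delete the row and column with index $n$. So $\Pi(x,0)=\widetilde Q(x)$ for both parities.

Now take a point as in the lemma. At $v=-u$ the numerator of $B$ is $2u\Psi(u)=0$. So $B$ is a skew polynomial of degree at most $n$ in each variable, and $(B_{ij})$ is its matrix of coefficients.

Let $\mathsf M$ be the matrix with rows $(1,-z_a,\dots,(-z_a)^n)$ for $a=1,\dots,n$, followed by $(0,\dots,0,1)$. Its determinant is $\Delta$. Put $\mu_a=r(-z_a)$. Since $f(-z_a)=0$, the matrix $\mathsf M(B_{ij})\mathsf M^{\mathsf T}$ has entries
$$\mu_a\mu_b\,\frac{z_a-z_b}{z_a+z_b}\ \text{ in position }(a,b),\qquad -\mu_a\ \text{ in position }(a,n+1),$$
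for $a,b\le n$. Schur's identity [Mac, III.8] states that, for an even number of variables,
$$\operatorname{Pf}\Big(\frac{z_a-z_b}{z_a+z_b}\Big)=\prod_{a<b}\frac{z_a-z_b}{z_a+z_b}.$$

If $n$ is odd, apply it with the extra variable $z_{n+1}=0$ and with $\mu_{n+1}=-1$.

If $n$ is even, the border is transformed into $(\mu_1,\dots,\mu_n,1)$. Add the last row and column to the preceding ones. This splits off a $2\times2$ block with Pfaffian $1$, and Schur's identity applies to the remaining block.

In both cases
$$\Delta\,\Pi=(-1)^n\Big(\prod_a\mu_a\Big)\frac{\Delta}{\Sigma}=\Delta\,U.\qquad∎$$

**Proof of Theorem (a).** Let $\Omega\subset\mathbb C^{n+1}$ be the set of $(t,h)$ for which $h^2-u^2r(u)r(-u)$ has $2n+2$ distinct roots. It is Zariski open and contains $(0,1)$, so it is dense and connected.

For $(t,h)\in\Omega$, let $\mathcal I(t,h)$ be the set of unordered tuples $x$ that contain one root from each pair of opposite roots and satisfy $\prod x_i=h$. These sets form an unramified cover of $\Omega$ of degree $2^n$, on which $S(x)\neq0$. Moreover $\mathcal I(0,1)=\mathcal I$.

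For general $t$ and small $h\neq 0$, the $2^n$ points $z^\epsilon$ give distinct polynomials $f$. By Lemma 3(1), their tuples $x$ are exactly the elements of $\mathcal I(t,h)$. So by Lemma 3(2) and (3), formula (6) reads
$$I(t,2h)=\sum_{x\in\mathcal I(t,h)}P(x)\,\big(2^nS(x)\big)^{g-1}\,\Pi(x,t)^\kappa$$
on a nonempty open subset of $\Omega$. Both sides are holomorphic on $\Omega$, so the identity also holds at $(t,h)=(0,1)$. There the left side is $2^{-e}\int_{[LQ_e(W)]^{\rm vir}}P$, where $D(e)=\deg P$. This is (1). ∎

## 5. General bundles and Hecke transforms

Let $\mathcal B_L$ be the stack of $L$-valued symplectic bundles of rank $2n$. It is smooth of dimension $-\chi(\mathfrak{sp}(W))$, because $H^2$ vanishes on a curve. By Lemma 2 it is irreducible.

**Lemma 4.** *Fix $e$ and let $W\in\mathcal B_L$ be general. For each $e'\ge e$, the scheme of Lagrangian subbundles of $W$ of degree $e'$ is empty or smooth of dimension $D(e')$. Every component of $LQ_e(W)$ has dimension $D(e)$, and its general point is a subbundle.*

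*Proof.* Consider the stack of pairs $(W,E)$ with $E$ a Lagrangian subbundle of degree $e'$. It is likewise smooth, of dimension $-\chi(\mathfrak p)$, where $\mathfrak p\subset\mathfrak{sp}(W)$ is the subbundle preserving $E$. The quotient $\mathfrak{sp}(W)/\mathfrak p=\operatorname{Sym}^2E^\vee\otimes L$ has Euler characteristic $D(e')$. Over an open substack of $\mathcal B_L$ of finite type, only finitely many $e'\ge e$ occur. So generic smoothness of the map $(W,E)\mapsto W$ gives the first claim.

The subsheaves of colength $k$ in a rank $n$ bundle form a variety of dimension $nk$. Hence the points of $LQ_e(W)$ whose saturation has degree $e+k$ form a set of dimension at most $D(e+k)+nk=D(e)-k$. By (F), every component has dimension at least $D(e)$. The second claim follows. ∎

**Proof of Theorem (c).** Take $e=n(\ell-g+1)/2$, so that $D(e)=0$. By Lemma 4, a general $W$ has no Lagrangian subbundle of higher degree, and $LQ_e(W)$ is a finite reduced set of subbundles. Their number is (1) with $P=1$, and the exponent of $2$ is $n(g-1-\kappa)/2$. A general $W$ does have a Lagrangian subbundle of degree $e$ [CH, Theorem 1.4 and Remark 3.6], so these are the maximal ones. (That result is needed only to justify the word "maximal".) ∎

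**Proof of Theorem (b).** Choose Lagrangian subspaces $\Lambda_j\subset W|_{p_j}$ at distinct points $p_1,\dots,p_\nu$. The bundle
$$W_\Lambda=\ker\Big(W\to\bigoplus_j W|_{p_j}/\Lambda_j\Big)$$
is symplectic with values in $L(-\sum p_j)$. The Hecke transform $\widetilde W=W_\Lambda(\sum p_j)\supset W$ is symplectic with values in $\widetilde L=L(\sum p_j)$.

Now choose Lagrangians $\Lambda'_j\subset\widetilde W|_{p_j}$. The subscheme of $LQ_e(\widetilde W)$ on which each $E|_{p_j}$ maps into $\Lambda_j'$ is $LQ_e(W')$, where $W'=\widetilde W_{\Lambda'}$ is again $L$-valued. So by definition
$$\widetilde N_e(P;W)=\int_{[LQ_e(W')]}P .$$
By (a) and Lemma 4, it suffices to show that $\widetilde W$ and $W'$ are general bundles when $\nu\gg0$ and the choices are general.

The stack of inclusions $W'\subset\widetilde W$ of this type is fibred in products of Lagrangian Grassmannians over both $\mathcal B_L$ and $\mathcal B_{\widetilde L}$. So $W'$ is general as soon as $\widetilde W$ and $\Lambda'$ are. It remains to see that the map $\Lambda\mapsto\widetilde W$ dominates $\mathcal B_{\widetilde L}$.

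Let $\mathfrak a=\mathfrak{sp}(W)\cap\mathfrak{sp}(\widetilde W)$. This is the subsheaf of $\mathfrak{sp}(W)$ preserving all the $\Lambda_j$. The trace form identifies $\mathfrak a^\vee$ with $\mathfrak{sp}(W)+\mathfrak{sp}(\widetilde W)$. The differential of our map is the coboundary of
$$0\to\mathfrak{sp}(\widetilde W)\to\mathfrak a^\vee\to\mathfrak{sp}(W)/\mathfrak a\to0 .$$
Its cokernel is $H^1(\mathfrak a^\vee)$, which is dual to $H^0(\mathfrak a\otimes K_C)$. A nonzero section of $\mathfrak{sp}(W)\otimes K_C$ does not preserve a general Lagrangian at a general point. So each general pair $(p_j,\Lambda_j)$ lowers $h^0(\mathfrak a\otimes K_C)$ until it reaches zero. The differential is therefore onto once $\nu\ge h^0(\mathfrak{sp}(W)\otimes K_C)$. ∎

**Example.** Let $n=2$. The set $\mathcal I$ is given by $\alpha_3=1$, $\alpha_1^2=2\alpha_2$ and $\alpha_2^2=2\alpha_1$. Three of its points have $\alpha_1^3=8$, $\alpha_1\alpha_2=4$, $S=3$ and $\widetilde Q=2$. The fourth has $\alpha_1=\alpha_2=0$, $S=-1$ and $\widetilde Q=-2$. Part (c) gives $2^{g-1}\big(3^g-(-1)^{g+\ell}\big)$, as in [CCH, Corollary 6.3].

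**Remark (the definition of $\widetilde N$).** In [CCH, Corollary 4.6 and Definition 5.5], each of the $\nu$ Schubert conditions is written as the Chern polynomial $\widetilde Q_{\rho_n}(\mathcal E^\vee|_p)$. That identification holds on the locus of subbundles, but not on the whole Quot scheme.

For example, take $g=0$, $W=\mathcal O^{\oplus4}$, $e=0$ and $P=\alpha_1^3$. The Chern polynomial is $\alpha_1\alpha_2$, and (a) gives
$$\int_{[LQ_0(\widetilde W)]}\alpha_1^3(\alpha_1\alpha_2)^\nu=2^{\nu+1}.$$
For even $\nu$ this also follows from [MS, Remark 2]. The value depends on $\nu$, whereas the intended number is $2$, the degree of the quadric $LG(2,4)$. So $\widetilde N$ has to be defined by the Schubert loci themselves. This is how it is interpreted in [CCH, Proposition 5.10], and how we defined it in §1. The issue does not affect (a) or (c).
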